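\documentclass[a4paper]{article}
\usepackage[a4paper,left=2.5cm,bottom=2cm,right=2.5cm,top=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\PP}(1)}
\newcommand{\OP}{O_{\PP}(1)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Efficient joint estimation for drift, volatility and jump parameters of ergodic jump diffusion processes without balance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multidimensional ergodic diffusion with jumps, in which an unknown parameter $\mu$ governs the drift and the jumps, and an unknown parameter $\sigma$ governs the volatility. The process is observed at $n+1$ possibly irregular times, with maximal step $\Delta_n\to0$ and horizon $T_n\to\infty$. We construct an estimator of $(\mu,\sigma)$ that is asymptotically Gaussian at the rates $(\sqrt{T_n},\sqrt n)$. We also prove local asymptotic normality with the matching Fisher information, so the estimator is efficient. The step may tend to zero arbitrarily slowly, and the activity of the small jumps is unrestricted.
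This extends the theorem of Amorino and Gloter \cite{AG2}, which concerns dimension one and known jumps of finite activity, and answers two questions left open there. It also removes both the balance condition and the finite activity from the local asymptotic normality theorem of Ogihara and Uehara \cite{OU}. A lower bound shows that a balance condition becomes necessary again when the jump law is left unspecified.
\end{abstract}

\section{Introduction}
Stochastic differential equations with jumps describe systems whose continuous evolution is interrupted by shocks, from asset prices to neuronal potentials. Their paths are recorded at discrete times only, and their transition densities are rarely known in closed form.

We study the estimation of $\theta=(\mu,\sigma)$ from observations $X_{t_0},\dots,X_{t_n}$ of an ergodic solution of
\begin{equation}\label{eq:model}
X_t=X_0+\int_0^t b(\mu,X_s)\,ds+\int_0^t a(\sigma,X_s)\,dW_s+\int_0^t\!\!\int_E\gamma(\mu,X_{s-},z)\,\tilde N(ds,dz),
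\end{equation}
where the intensity of the Poisson measure $N$ may also depend on $\mu$. The largest step $\Delta_n$ tends to zero and the horizon $T_n=t_n$ tends to infinity. Most results in this setting require, in addition, a \emph{balance condition} such as $n\Delta_n^k\to0$. Our aim is to obtain efficient estimation without one, whatever the activity of the jumps.

For continuous diffusions, Florens-Zmirou \cite{FZ} worked with $k=2$, Yoshida \cite{Yoshida} with $k=3$, and Kessler \cite{Kessler} with an arbitrary $k$. Gobet \cite{Gobet} proved local asymptotic normality (LAN).

With jumps of finite activity, Shimizu and Yoshida \cite{SY} estimate drift, volatility and jump parameters when $n\Delta_n^2\to0$. Shimizu \cite{Shimizu} allows infinite activity, under conditions on the step that tighten as the activity grows. For the drift alone, the condition was weakened in \cite{GLM} and removed in \cite{AG1}. Recently Cheng \cite{Cheng} estimated drift and volatility jointly under unknown locally stable jumps of index in $(1,8/5)$, for a volatility that does not depend on $x$ and with $n\Delta_n^2\to0$.

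The closest work is that of Amorino and Gloter \cite{AG2}. They estimate drift and volatility jointly with no balance condition, by centring a truncated Gaussian contrast with exact conditional moments. Their process is scalar, its jumps have finite activity and a known law, and the ratio between the largest and the smallest step is bounded. They leave open whether their asymptotic variance is optimal, and whether a jump parameter can be estimated as well.

Less is known about optimality. For L\'evy processes, A\"it-Sahalia and Jacod \cite{AJ} showed that jumps do not affect the efficiency bound for the volatility. Kohatsu-Higa, Nualart and Tran \cite{KNT} proved LAN for a drift parameter under compound Poisson jumps, and pointed out that a general L\'evy driver remained an open problem. Jakobsen and S\o rensen \cite{JS} conjectured LAN for all three kinds of parameters in finite activity models with state-dependent jumps. Ogihara and Uehara \cite{OU} proved it for additive jumps of finite activity, under a balance condition. Ning \cite{Ning} recently obtained LAN without balance condition for the drift of the continuous Cox--Ingersoll--Ross process.

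Our main results are LAN for the model \eqref{eq:model} and an estimator that attains the resulting bound. They hold in any dimension, for state-dependent jumps of any activity, including infinite variation and Blumenthal--Getoor index $2$. Apart from $\Delta_n\to0$ and $T_n\to\infty$, the only requirement on the design is that no unit interval carries a fixed proportion of the observations. In particular, the conjecture of \cite{JS} holds on $\R^d$ under the regularity conditions of Section \ref{S:model}.

Balance conditions arise when the transition law is replaced by an approximation, whose error accumulates over $n$ steps. We never approximate this law. We compare the exact laws at two parameter values in Hellinger distance, with an error that is small \emph{relative to the difference of the parameters}. In the direction of $\mu$, Girsanov's theorem gives this comparison. In the direction of $\sigma$ the laws of the paths are singular. There we use an integration by parts with respect to $W$, after separating the large jumps, and convert it into a Hellinger bound by duality. No bound on transition densities is needed.

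Several ingredients are borrowed. Exact centring comes from \cite{BS,AG1,AG2}. Recovering a continuous-time score from discrete data goes back to \cite{LY} and is used in \cite{BDW,Ning}. Integration by parts was introduced into LAN proofs by Gobet, and our perturbation is that of Bismut and Elworthy--Li \cite{EL}. The duality argument is of the Hamilton--Jacobi type found in \cite{LMS}. Cosines of rescaled increments were used for the volatility in \cite{JT}, and the final step is Le Cam's one-step method with discretization \cite[Section 5.7]{vdV}.

Section \ref{S:model} gives the assumptions. Section \ref{S:main} contains the estimator and the main results. Section \ref{S:practical} deals with approximate computation and with unknown jump laws, and Section \ref{S:future} lists what is not covered. Section \ref{S:prelim} states the preliminary results, from which the main results are deduced in Section \ref{S:proofs}. The preliminary results are proved in the Appendix.

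\section{Model, assumptions}\label{S:model}
In \eqref{eq:model}, $X$ and the Brownian motion $W$ take values in $\R^d$. The Poisson measure $N$ on $\R_+\times E$, with $E$ Polish, has $\sigma$-finite intensity $ds\,F_\mu(dz)$, and $\tilde N$ is its compensated version. We assume that $X_0$, $W$ and $N$ are independent and that the law of $X_0$ does not depend on $\theta$. The parameter set is $\Theta=\Pi\times\Sigma$, where $\Pi\subset\R^p$ and $\Sigma\subset\R^q$ are compact and convex. The true value $\theta_0=(\mu_0,\sigma_0)$ is an interior point. We set $c=aa^\top$ and write $\nabla$ for derivatives in $x$.

Two notations are used throughout. We write $R(x)$ for a function $C(1+|x|)^C$, where $C$ may change from line to line but never depends on the parameters, on the step or on $n$. We write $\eps(x)$ for a quantity that is bounded by $R(x)$ and tends to zero along the limit under consideration, uniformly for $x$ in compact sets and uniformly in all other variables.

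\subsection{Assumptions}
\textbf{A1 (Coefficients)}: \textit{The functions $b$ and $\gamma$ are $C^3$ in $x$, the function $a$ is $C^3$ in $(\sigma,x)$, and $\partial_\mu b$ exists and is jointly continuous. The matrix $a$ is invertible. The functions $b$, $a$, $a^{-1}$ and the above derivatives of $b$ and $a$ are bounded by $R(x)$, and $\nabla b$, $\nabla a$ are bounded. For some measurable $\kappa:E\to[0,\infty)$,}
\[
|\gamma|\le\kappa(z)(1+|x|),\qquad |\nabla\gamma|\le\kappa(z),\qquad|\nabla^2\gamma|+|\nabla^3\gamma|\le\kappa(z)R(x).
\]

\noindent\textbf{A2 (Jumps)}: \textit{For all $k\ge2$, $\sup_\mu\int\kappa^k\,dF_\mu<\infty$. Moreover, as $h\to0$,}
\[
\omega(h):=h^{1/2}+\sup_\mu\int_{\{\kappa\le h^{1/4}\}}\kappa^2\,dF_\mu\longrightarrow0 .
\]
The second condition is automatic if $F_\mu$ does not depend on $\mu$, so A2 places no restriction on the activity. Under A1 and A2, equation \eqref{eq:model} has a unique strong solution. Let $K_\mu(x,dy)$ be the image of $F_\mu$ under $\gamma(\mu,x,\cdot)$, restricted to $\R^d\setminus\{0\}$.

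\medskip
\noindent\textbf{A3 (Jump parameter)}: \textit{There is a continuous function $\ell:\Pi\times\R^d\times(\R^d\setminus\{0\})\to\R^p$ such that, for all $\mu,\mu',x$,
\[
K_{\mu'}(x,dy)=Y_{\mu,\mu'}(x,y)K_\mu(x,dy),\qquad Y_{\mu,\mu'}(x,y):=\exp\int_0^1(\mu'-\mu)\cdot\ell(\mu+s(\mu'-\mu),x,y)\,ds .
\]
Moreover $\int|\ell|^2K_\mu(x,dy)\le R(x)$, and $\int|\ell|^21_{\{|y|\notin[1/k,k]\}}K_\mu(x,dy)=\eps(x)$ as $k\to\infty$.}

\medskip
Thus $\ell$ is the derivative in $\mu$ of the logarithm of the jump density. If the jumps are known, A3 holds with $\ell=0$. It also covers the intensity, mean and variance of Gaussian jumps. An example with infinite activity is the tempering parameter $\eta>0$ of $e^{-\eta|z|}|z|^{-1-\alpha}dz$, for any known $\alpha<2$.

\medskip
\noindent\textbf{A4 (Ergodicity)}: \textit{Under $\theta_0$, there is a probability $\pi$ such that, from every starting point, the law of $X_t$ converges to $\pi$ in total variation. Moreover $\sup_t\E|X_t|^k<\infty$ for all $k$.}

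\medskip
\noindent\textbf{A5 (Identifiability)}: \textit{If $b(\mu,x)=b(\mu_0,x)$ and $K_\mu(x,\cdot)=K_{\mu_0}(x,\cdot)$ for $\pi$-almost all $x$, then $\mu=\mu_0$. If $c(\sigma,x)=c(\sigma_0,x)$ for $\pi$-almost all $x$, then $\sigma=\sigma_0$.}

\medskip
We define the $d\times p$ matrix $\beta(\mu,x):=\partial_\mu b(\mu,x)-\int y\,\ell^\top K_\mu(x,dy)$, and
\[
I_1(\theta,x):=\beta^\top c^{-1}\beta+\int\ell\ell^\top K_\mu(x,dy),\qquad
I_2(\theta,x)_{kl}:=\tfrac12\tr\big(c^{-1}\partial_{\sigma_k}c\;c^{-1}\partial_{\sigma_l}c\big).
\]
\noindent\textbf{A6}: \textit{The matrix $I:=\diag\big(\int I_1(\theta_0,x)\pi(dx),\int I_2(\theta_0,x)\pi(dx)\big)$ is invertible.}

\section{Construction of the estimator and main results}\label{S:main}
\subsection{Construction of the contrast function and of the estimator}
The observation times $0=t_0<\dots<t_n=T_n$ are deterministic and depend on $n$. We put $\Delta_{n,i}=t_{i+1}-t_i$, $\Delta_n=\max_i\Delta_{n,i}$ and $\Delta_iX=X_{t_{i+1}}-X_{t_i}$. Sums over $i$ run from $0$ to $n-1$.

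\medskip
\noindent\textbf{A$_{\rm Step}$}: \textit{$\Delta_n\to0$, $T_n\to\infty$, and $\sup_t\#\{i:t_i\in[t,t+1]\}=o(n)$.}

\medskip
The last condition follows from the first two when the ratio of the largest to the smallest step is bounded. Let $M_n$ be the diagonal matrix with $p$ entries $T_n^{-1/2}$ followed by $q$ entries $n^{-1/2}$.

The estimator is built in two stages. The first minimizes a contrast based on bounded test functions. For $v\in\R^d$ let
\[
f_1(h,y)=e^{\ii v\cdot y}-1,\qquad f_2(h,y)=\cos(v\cdot y/\sqrt h),\qquad m_j(\theta,h,x)=\E^\theta[f_j(h,X_h-x)\mid X_0=x].
\]
Let $\mathcal H$, with norm $\|\cdot\|$, be the space of complex functions of $(w,v)\in\R^{2d}$ that are square integrable for the standard Gaussian measure.

\begin{definition}
With $\tau_1=T_n$ and $\tau_2=n$, we set
\[
\Phi_j(\theta):=\frac1{\sqrt{\tau_j}}\sum_ie^{\ii w\cdot X_{t_i}}\big[f_j(\Delta_{n,i},\Delta_iX)-m_j(\theta,\Delta_{n,i},X_{t_i})\big],\qquad U_n(\theta):=\|\Phi_1(\theta)\|^2+\|\Phi_2(\theta)\|^2 .
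\]
We denote by $\tilde\theta_n$ a minimizer of $U_n$ on the finite grid $\Theta\cap M_n\mathbb Z^{p+q}$.
\end{definition}

The second stage is one Newton step. Choose $r_n\to\infty$ such that
\begin{equation}\label{eq:rn}
r_n^k\big(\omega(\Delta_n)+T_n^{-1}\big)\to0\quad\text{for every }k,
\end{equation}
for instance $r_n=\log\min(T_n,1/\omega(\Delta_n))$. Choose also smooth approximations $\ell_r(\mu,x,y)$, $r\ge1$, of $\ell$ with the following properties:
\begin{itemize}
\item $\ell_r$ is $C^2$ in $(x,y)$ and vanishes near $y=0$;
\item $\ell_r$ and its derivatives in $(x,y)$ up to order two are bounded by $Cr^C$;
\item $\int|\ell-\ell_r|^2K_\mu(x,dy)=\eps(x)$ as $r\to\infty$.
\end{itemize}
Such approximations always exist (Lemma \ref{L:kernel}). If $\ell$ is $C^2$ and, with its derivatives, grows polynomially in $|x|$, $|y|$ and $1/|y|$, a smooth cut-off of $\ell$ will do.

Let $\varphi:\R^d\to[0,1]$ be smooth, compactly supported and equal to $1$ on the unit ball. We define $g=(g_1,g_2)\in\R^{p+q}$, a function of $(\theta,h,x,y)$, by $g=0$ if $|x|>r_n$ and otherwise by
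\begin{align*}
g_1&:=\beta^\top c^{-1}y\;\varphi\Big(\frac y{r_n\sqrt h}\Big)+\ell_{r_n}(\mu,x,y),\\
g_2^k&:=\frac12\Big[\frac1h\,y^\top c^{-1}\partial_{\sigma_k}c\,c^{-1}y-\tr(c^{-1}\partial_{\sigma_k}c)\Big]\varphi\Big(\frac y{r_n\sqrt h}\Big).
\end{align*}
Here $\beta$ and $c$ are evaluated at $(\theta,x)$. For $h\le1$ we have $|g|\le Cr_n^C$. We centre $g$ exactly:
\[
\bar g(\theta,h,x,y):=g(\theta,h,x,y)-\E^\theta[g(\theta,h,x,X_h-x)\mid X_0=x],\qquad S_n(\theta):=M_n\sum_i\bar g(\theta,\Delta_{n,i},X_{t_i},\Delta_iX).
\]
With the empirical measures $\pi_{1,n}=T_n^{-1}\sum_i\Delta_{n,i}\delta_{X_{t_i}}$ and $\pi_{2,n}=n^{-1}\sum_i\delta_{X_{t_i}}$, the estimator is
\begin{equation}\label{eq:estimator}
\hat\theta_n:=\tilde\theta_n+M_n\hat I_n^{-1}S_n(\tilde\theta_n),\qquad\hat I_n:=\diag\big(\pi_{1,n}I_1(\tilde\theta_n,\cdot),\,\pi_{2,n}I_2(\tilde\theta_n,\cdot)\big).
\end{equation}
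If $\hat I_n$ is singular we put $\hat\theta_n=\tilde\theta_n$.

\subsection{Main results}
We denote by $\PP_n^\theta$ the law of the observations. Limits are taken under $\PP_n^{\theta_0}$ unless stated otherwise.

\begin{theorem}[Consistency]\label{T:cons}
Under A1--A6 and A$_{\rm Step}$, $M_n^{-1}(\tilde\theta_n-\theta_0)=\OP$.
\end{theorem}

\begin{theorem}[Asymptotic normality]\label{T:norm}
Under A1--A6 and A$_{\rm Step}$, $\hat I_n\to I$ in probability and
\[
\big(\sqrt{T_n}(\hat\mu_n-\mu_0),\ \sqrt n(\hat\sigma_n-\sigma_0)\big)=I^{-1}S_n(\theta_0)+\oP\xrightarrow{\mathcal L}N(0,I^{-1}).
\]
\end{theorem}

\begin{theorem}[Local asymptotic normality]\label{T:LAN}
Under A1--A4 and A$_{\rm Step}$, for every bounded sequence $u_n\in\R^{p+q}$,
\[
\log\frac{d\PP_n^{\theta_0+M_nu_n}}{d\PP_n^{\theta_0}}=u_n\cdot S_n(\theta_0)-\frac12u_n^\top Iu_n+\oP,\qquad S_n(\theta_0)\xrightarrow{\mathcal L}N(0,I).
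\]
\end{theorem}

By Theorems \ref{T:norm} and \ref{T:LAN} and Le Cam's third lemma, $\hat\theta_n$ is regular. It is therefore efficient in the sense of the H\'ajek--Le Cam convolution theorem \cite[Chapter 8]{vdV}.

The model of \cite{AG2}, with convex parameter sets, is the case $d=p=q=1$, $\kappa(z)=C|z|$ and $\ell=0$. Assumptions A4 and A5 then follow from the results of \cite{Masuda,GLM} that are used in that paper. We do not need finite activity, a density for $F$, a lower bound on $|\gamma|$, the assumed expansion (Ad) of the conditional variance, or a bounded ratio of steps. In this case
\[
I^{-1}=\diag\bigg(\Big(\int\Big(\frac{\partial_\mu b}a\Big)^2d\pi\Big)^{-1},\ \frac12\Big(\int\Big(\frac{\partial_\sigma a}a\Big)^2d\pi\Big)^{-1}\bigg).
\]
This is the variance given by the limits of the score and of the Hessian computed in \cite{AG2}. (The statement of Theorem 2 in the arXiv version has $2$ in place of $\frac12$.) Their variance is thus optimal.

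Ergodicity enters the proofs only through Proposition \ref{P:LLN}. For equidistant times, the convergence in total variation in A4 may be replaced by the ergodic theorem, which is the hypothesis made in \cite{OU}.

\section{Practical implementation of the method}\label{S:practical}
\subsection{Approximation of the conditional expectations}
Like the contrast of \cite{AG2}, our estimator involves conditional expectations that are not explicit in general. They are expectations of bounded functions of a single transition. They are needed at finitely many parameter values, and their derivatives are not needed.

\begin{proposition}\label{P:approx}
Suppose that $m_1$, $m_2$ and the expectation in $\bar g$ are computed with an error of norm at most $e_nR(x)$, where $ne_n/\sqrt{T_n}\to0$. Then the conclusions of Theorems \ref{T:cons} and \ref{T:norm} hold for the resulting estimators.
\end{proposition}

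For equidistant times and $e_n=\Delta_n^\rho$, the condition reads $\sqrt n\,\Delta_n^{\rho-1/2}\to0$. It restricts the numerical accuracy, and not the data.

\subsection{Unknown jump law}
The centring uses the parametric form of the jumps. Some knowledge of this kind is indispensable, even for finite activity. The next result is in the spirit of the fixed-horizon bound of Jacod and Reiss \cite{JR}.

\begin{proposition}\label{P:lower}
Let $dX_t=-X_t\,dt+\sigma\,dW_t+s\,dL_t$ with $X_0=0$, where $L$ is compound Poisson with intensity one and standard Gaussian jumps. Let $t_i=i\Delta_n$, with $\Delta_n\to0$ and $n\Delta_n^2\to\infty$. Then every sequence of estimators $\check\sigma_n$ satisfies
\[
\liminf_n\ \sup_{\sigma\in[1/2,1],\ s\in[0,1]}\PP^{\sigma,s}\Big(\sqrt n\,|\check\sigma_n^2-\sigma^2|\ge\tfrac18(n\Delta_n^2)^{1/4}\Big)\ge\frac14 .
\]
\end{proposition}

Hence the rate $\sqrt n$ cannot be reached uniformly over unspecified compound Poisson jumps unless $n\Delta_n^2$ stays bounded. This agrees with Theorem \ref{T:norm}, because A3 fails at $s=0$.

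\section{Future perspectives}\label{S:future}
Three restrictions remain. First, A3 covers jump parameters whose information is finite under continuous observation. The index or the scale of a stable component is not of this kind, and has different rates of estimation \cite{BC}. Second, like \cite{AG2} and \cite{OU}, we assume moments of all orders. Third, the last condition in A$_{\rm Step}$ cannot simply be deleted. If half of the times form a regular grid of $[0,1]$ and the others a regular grid of $[1,T_n]$, then $\pi_{2,n}I_2$ converges to $\frac12\int_0^1I_2(\theta_0,X_t)\,dt+\frac12\pi I_2$, which is random in general. One should then expect a mixed normal limit, which we do not prove. We also leave aside the finite-sample choice of $r_n$.

\section{Preliminary results}\label{S:prelim}
From now on A1--A3 hold and $h\in(0,1]$. In statements about a single transition, the process starts at $x$, $Z_s:=X_s-x$, and $P_h^\theta$ is the law of $Z_h$. We write $\|\cdot\|_k$ for the $L^k$ norm. We denote by $\tilde N^X$ the jump measure of $X$, compensated by $K_\mu(X_{s-},dy)\,ds$. For $k\ge2$, Kunita's inequality, Gronwall's lemma and A2 give the standard bounds
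\begin{equation}\label{eq:moments}
\E\sup_{s\le h}|Z_s|^k\le Ch(1+|x|)^k,\qquad\int|y|^kK_\mu(x,dy)\le R(x).
\end{equation}
Consequently, for $s\le1$, we have $\E R(X_s)\le R(x)$, $\E\,\eps(X_s)=\eps(x)$ and $\E[|Z_s|^2R(X_s)]\le sR(x)$. If $G$ is continuous and bounded by $R(x)$, then $\|G(\theta,X_s)-G(\theta,x)\|_2=\eps(x)$ as $s\to0$.

\subsection{Limit theorems}
\begin{proposition}\label{P:LLN}
Assume A4 and A$_{\rm Step}$, and let $j\in\{1,2\}$. Then $\pi_{j,n}R=\OP$, and $\pi_{j,n}|\eps|=\oP$ for every $\eps(x)$ that tends to zero as $n\to\infty$. If $G$ is a continuous map from $\Theta\times\R^d$ to a Hilbert space, bounded by $R(x)$, then $\pi_{j,n}G(\theta,\cdot)\to\pi G(\theta,\cdot)$ in probability, uniformly in $\theta$.
\end{proposition}

We introduce two functions of $v$:
\[
\psi_1(\mu,x):=\ii v\cdot b(\mu,x)+\int(e^{\ii v\cdot y}-1-\ii v\cdot y)K_\mu(x,dy),\qquad\psi_2(\sigma,x):=e^{-v^\top c(\sigma,x)v/2}.
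\]

\begin{lemma}\label{L:kernel}
1. The functions $\beta$ and $I_1$ are continuous and bounded by $R(x)$. The derivative
\[
\partial_\mu\psi_1=\ii\beta^\top v+\int(e^{\ii v\cdot y}-1)\,\ell\,K_\mu(x,dy)
\]
exists, is continuous and is bounded by $|v|R(x)$.

\noindent 2. Let $\delta=\mu'-\mu$ and $Y=Y_{\mu,\mu'}$. Then $\int(\sqrt Y-1)^2K_\mu(x,dy)\le|\delta|^2R(x)$ and, as $\delta\to0$,
\[
\int\big(\sqrt Y-1-\tfrac12\delta\cdot\ell(\mu,x,y)\big)^2K_\mu(x,dy)=|\delta|^2\eps(x).
\]
3. Approximations $\ell_r$ as in Section \ref{S:main} exist.
\end{lemma}

The function $g$ approximates two unobserved scores. The first is
\[
H_1:=\int_0^h(a^{-1}\beta)^\top(\theta,X_s)\,dW_s+\int_0^h\!\!\int\ell(\mu,X_{s-},y)\,\tilde N^X(ds,dy).
\]
The second, $H_2=H_2(\sigma)$, is the score of the family $N(0,hc(\sigma,x))$ evaluated at $a(\sigma,x)W_h$:
\[
H_2^k:=\tfrac12\big[h^{-1}W_h^\top a^{-1}\partial_{\sigma_k}c\,(a^{-1})^\top W_h-\tr(c^{-1}\partial_{\sigma_k}c)\big](\sigma,x).
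\]
Both are centred.

\begin{lemma}\label{L:scores}
1. If $f\in C_b^2$ and $f(0)=0$, then
\[
\Big\|f(Z_h)-\nabla f(0)\cdot\int_0^ha(\sigma,X_s)\,dW_s-\int_0^h\!\!\int f(y)\,\tilde N^X(ds,dy)\Big\|_2\le h\|f\|_{C^2}R(x).
\]
2. $\E\big[1\wedge h^{-1}|Z_h-a(\sigma,x)W_h|^2\big]\le\omega(h)R(x)$.

\noindent 3. We have $\E H_2H_2^\top=I_2$ and, as $h\to0$, $\E H_1H_1^\top=h(I_1+\eps(x))$. For every even function $G$,
\[
|\E[G(W_h)H_1]|\le\sqrt h\,\eps(x)\|G(W_h)\|_2 .
\]
4. For $h\le\Delta_n$, as $n\to\infty$, $\|g_1(\theta,h,x,Z_h)-H_1\|_2=\sqrt h\,\eps(x)$ and $\|g_2(\theta,h,x,Z_h)-H_2\|_2=\eps(x)$.
\end{lemma}

\subsection{Dependence of the transition law on the parameters}
For finite measures let $d_H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Then $d_H$ is a distance that does not increase when the same Markov kernel is applied to both measures. Its square is jointly convex and subadditive in the pair $(P,P')$. By the Cauchy--Schwarz inequality,
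\begin{equation}\label{eq:CS}
|(P'-P)f|\le d_H(P,P')\big(\|f\|_{L^2(P)}+\|f\|_{L^2(P')}\big).
\end{equation}
The next proposition is the core of the paper.

\begin{proposition}\label{P:DQM}
1. For all $\theta,\theta'\in\Theta$, $d_H(P_h^{\theta'},P_h^\theta)\le(\sqrt h\,|\mu'-\mu|+|\sigma'-\sigma|)R(x)$.

\noindent 2. Suppose that $M_n^{-1}(\theta'-\theta)$ is bounded by a fixed constant and that $h\le\Delta_n$. Put $\xi:=(\theta'-\theta)\cdot\bar g(\theta,h,x,\cdot)$. Then, as $n\to\infty$, $\sup|\xi|\to0$ uniformly and
\begin{align}
d_H^2\big(P_h^{\theta'},(1+\xi/2)^2P_h^\theta\big)&=\Big(\frac h{T_n}+\frac1n\Big)\eps(x),\label{eq:DQM}\\
M_nP_h^\theta(\bar g\bar g^\top)M_n&=\diag\Big(\frac h{T_n}I_1(\theta,x),\frac1nI_2(\theta,x)\Big)+\Big(\frac h{T_n}+\frac1n\Big)\eps(x).\label{eq:cov}
\end{align}
\end{proposition}

\begin{proposition}\label{P:m}
For all $\theta,\theta'\in\Theta$, as $h\to0$,
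\begin{align*}
\big\|m_1(\theta',h,x)-m_1(\theta,h,x)-h[\psi_1(\mu',x)-\psi_1(\mu,x)]\big\|&\le h|\mu'-\mu|\eps(x)+\sqrt h\,|\sigma'-\sigma|R(x),\\
\big\|m_2(\theta',h,x)-m_2(\theta,h,x)-[\psi_2(\sigma',x)-\psi_2(\sigma,x)]\big\|&\le(\sqrt h\,|\mu'-\mu|+|\sigma'-\sigma|)\eps(x).
\end{align*}
\end{proposition}

\section{Proof of main results}\label{S:proofs}
\subsection{Convergence of the contrast and proof of Theorem \ref{T:cons}}
Define $\Psi_1(\mu),\Psi_2(\sigma)\in\mathcal H$ by
\[
\Psi_1(\mu):=\int e^{\ii w\cdot x}[\psi_1(\mu,x)-\psi_1(\mu_0,x)]\pi(dx),\qquad\Psi_2(\sigma):=\int e^{\ii w\cdot x}[\psi_2(\sigma,x)-\psi_2(\sigma_0,x)]\pi(dx).
\]
By Lemma \ref{L:kernel} and dominated convergence, both maps are $C^1$. We claim that, for some $c_0>0$,
\begin{equation}\label{eq:sep}
\|\Psi_1(\mu)\|\ge c_0|\mu-\mu_0|,\qquad\|\Psi_2(\sigma)\|\ge c_0|\sigma-\sigma_0|.
\end{equation}
By compactness, it suffices to show that each map vanishes only at the true value and has an injective derivative there.

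Suppose $\Psi_1(\mu)=0$. By Fourier uniqueness in $w$ and continuity in $v$, for $\pi$-almost all $x$ we have $\psi_1(\mu,x)=\psi_1(\mu_0,x)$ for all $v$. Uniqueness in the L\'evy--Khintchine formula and A5 give $\mu=\mu_0$.

Suppose $e\cdot\partial_\mu\Psi_1(\mu_0)=0$ for some $e\in\R^p$. In the same way, for $\pi$-almost all $x$ we have $e\cdot\partial_\mu\psi_1(\mu_0,x)=0$ for all $v$. A second difference in $v$ gives
\[
\int e^{\ii v\cdot y}(1-\cos v'\!\cdot y)\,(e\cdot\ell)\,K_{\mu_0}(x,dy)=0\qquad\text{for all }v,v'.
\]
For fixed $v'$ this is the Fourier transform of a finite signed measure. Hence $e\cdot\ell=0$ almost everywhere for $K_{\mu_0}(x,\cdot)$, and then $\beta e=0$. By A6, $e=0$.

For $\Psi_2$, the same reasoning gives $c(\sigma,x)=c(\sigma_0,x)$, respectively $e\cdot\partial_\sigma c(\sigma_0,x)=0$, for $\pi$-almost all $x$. We conclude by A5 and A6. This proves \eqref{eq:sep}.

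Now put $s_1=\sqrt{T_n}|\mu-\mu_0|$ and $s_2=\sqrt n|\sigma-\sigma_0|$. The difference $\Phi_j(\theta)-\Phi_j(\theta_0)$ involves only $m_j(\theta)-m_j(\theta_0)$, which we expand by Proposition \ref{P:m}. We write the increment of $\psi_j$ as the integral of its derivative along a segment, and apply Proposition \ref{P:LLN} to $e^{\ii w\cdot x}$ times this derivative. For the cross terms we use
\[
\sum_i\sqrt{\Delta_{n,i}}\,G(X_{t_i})\le\sqrt{nT_n}\,(\pi_{1,n}G^2)^{1/2},
\]
with $G=R$ and $G=|\eps|$. We obtain, uniformly in $\theta$,
\begin{equation}\label{eq:Phi}
\begin{split}
\|\Phi_1(\theta)-\Phi_1(\theta_0)+\sqrt{T_n}\,\Psi_1(\mu)\|&\le\oP s_1+\OP s_2,\\
\|\Phi_2(\theta)-\Phi_2(\theta_0)+\sqrt n\,\Psi_2(\sigma)\|&\le\oP(s_1+s_2).
\end{split}
\end{equation}
The summands of $\Phi_j(\theta_0)$ are martingale increments. Since $|f_1|\le|v||y|$ and $|f_2|\le1$, \eqref{eq:moments} gives $\E U_n(\theta_0)\le C$. By \eqref{eq:Phi}, $U_n$ is also $\OP$ at the grid point nearest to $\theta_0$. Therefore $U_n(\tilde\theta_n)=\OP$.

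At $\theta=\tilde\theta_n$, \eqref{eq:sep} and \eqref{eq:Phi} now yield
\[
c_0s_2\le\OP+\oP(s_1+s_2),\qquad c_0s_1\le\OP+\oP s_1+\OP s_2 .
\]
The first inequality gives $s_2\le\OP+\oP s_1$. Inserting this in the second gives $s_1=\OP$, and hence $s_2=\OP$. \qed

\subsection{Proof of Theorem \ref{T:LAN}}
Call a deterministic sequence $\theta_n$ \emph{local} if $M_n^{-1}(\theta_n-\theta_0)$ is bounded. We prove a stronger statement. If $\theta_n$ is local and $u_n$ is bounded, then under $\PP_n^{\theta_n}$
\begin{equation}\label{eq:ULAN}
\log\frac{d\PP_n^{\theta_n+M_nu_n}}{d\PP_n^{\theta_n}}=u_n\cdot S_n(\theta_n)-\frac12u_n^\top Iu_n+\oP,\qquad S_n(\theta_n)\xrightarrow{\mathcal L}N(0,I).
\end{equation}
Assume first that the conclusions of Proposition \ref{P:LLN} hold under $\PP_n^{\theta_n}$, as they do when $\theta_n=\theta_0$. Write $\E_i$ for the conditional expectation given $X_{t_0},\dots,X_{t_i}$.

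The sum $S_n(\theta_n)$ is a martingale whose increments are bounded by $Cr_n^CT_n^{-1/2}\to0$. By \eqref{eq:cov}, the sum of their conditional covariances tends to $I$. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives the second assertion.

Let $P_i$ and $P_i'$ be the conditional laws of $\Delta_iX$ under $\theta_n$ and under $\theta_n+M_nu_n$. Put $\eta_i=\sqrt{dP_i'/dP_i}(\Delta_iX)-1$, where the derivative is that of the absolutely continuous part. Let $\xi_i$ be the $i$-th term of $u_n\cdot S_n(\theta_n)$, and let $\nu_n=u_n^\top Iu_n$. By Propositions \ref{P:LLN} and \ref{P:DQM},
\[
\sum_i\E_i(\eta_i-\xi_i/2)^2\le\sum_id_H^2\big(P_i',(1+\xi_i/2)^2P_i\big)=\oP,\qquad\sum_i\E_i\xi_i^2=\nu_n+\oP .
\]
By the triangle inequality, $\sum_id_H^2(P_i',P_i)=\nu_n/4+\oP$. Since $\E_i\eta_i=-\frac12d_H^2(P_i',P_i)$ and $\E_i\xi_i=0$, Lenglart's inequality gives
\[
\sum_i\eta_i=\frac12\sum_i\xi_i-\frac{\nu_n}8+\oP,\qquad\sum_i(\eta_i-\xi_i/2)^2=\oP .
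\]
The $\xi_i$ tend to zero uniformly, so $\sum_i\xi_i^2=\nu_n+\oP$. It follows that $\max_i|\eta_i|=\oP$ and $\sum_i\eta_i^2=\nu_n/4+\oP$. The log-likelihood ratio is therefore
\[
2\sum_i\log(1+\eta_i)=2\sum_i\eta_i-(1+\oP)\sum_i\eta_i^2=\sum_i\xi_i-\frac{\nu_n}2+\oP .
\]
This proves \eqref{eq:ULAN} for $\theta_n=\theta_0$, which is Theorem \ref{T:LAN}.

By Le Cam's first lemma, $\PP_n^{\theta_n}$ and $\PP_n^{\theta_0}$ are then mutually contiguous for every local sequence. The conclusions of Proposition \ref{P:LLN} concern the observations only, so they hold under $\PP_n^{\theta_n}$. Thus \eqref{eq:ULAN} holds in general. \qed

\subsection{Asymptotic normality of the estimator}
\begin{proof}[Proof of Theorem \ref{T:norm}]
Let $\theta_n=\theta_0+M_nu_n$ be local and let $e\in\R^{p+q}$. On an event whose probability tends to one,
\[
\log\frac{d\PP_n^{\theta_n+M_ne}}{d\PP_n^{\theta_n}}=\log\frac{d\PP_n^{\theta_0+M_n(u_n+e)}}{d\PP_n^{\theta_0}}-\log\frac{d\PP_n^{\theta_0+M_nu_n}}{d\PP_n^{\theta_0}} .
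\]
We expand the three terms by \eqref{eq:ULAN} and use contiguity. As $e$ is arbitrary, we find
\[
S_n(\theta_n)=S_n(\theta_0)-IM_n^{-1}(\theta_n-\theta_0)+\oP .
\]
For each $L$, the number of grid points with $|M_n^{-1}(\theta-\theta_0)|\le L$ is bounded in $n$. The last relation therefore holds simultaneously at all of them. By Theorem \ref{T:cons}, it holds with $\tilde\theta_n$ in place of $\theta_n$. Proposition \ref{P:LLN} and the continuity of $I_1$ and $I_2$ give $\hat I_n\to I$. Substituting in \eqref{eq:estimator} finishes the proof.
\end{proof}

\subsection{Proof of Propositions \ref{P:approx} and \ref{P:lower}}
\begin{proof}[Proof of Proposition \ref{P:approx}]
The errors change $\Phi_1$, $\Phi_2$ and $S_n$ by at most $ne_nT_n^{-1/2}\pi_{2,n}R=\oP$, uniformly in $\theta$. The exact contrast is thus still $\OP$ at the new minimizer. This is the only property of the minimizer used in the proof of Theorem \ref{T:cons}. The proof of Theorem \ref{T:norm} is unchanged.
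\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
Write $h=\Delta_n$, $\eta=\frac14(nh^2)^{-1/4}\to0$ and $\delta=\eta h$. We compare $(\sigma^2,s^2)=(1,0)$ with $(1-\delta,\delta)$. The data are equivalent to the independent, identically distributed variables $X_{t_{i+1}}-e^{-h}X_{t_i}$.

Under the first parameter, these have the density $q_0$ of $N(0,\nu)$, with $\nu=\int_0^he^{-2t}dt\ge h/2$. Under the second, their density $q_1$ is a mixture of the laws $N(0,\nu(1+\zeta))$, where
\[
\zeta=\delta\Big(\nu^{-1}\sum_{k\le\mathcal N}e^{-2(h-s_k)}-1\Big)
\]
and $s_1,\dots,s_{\mathcal N}$ are the jump times of $L$ in $[0,h]$. We have $\E\zeta=0$, $\E\zeta^2\le4\eta^2h$ and $-\delta\le\zeta\le2\eta\mathcal N$. On $A=\{\mathcal N\le1/(4\eta)\}$ we have $|\zeta|\le\frac12$. Moreover
\[
n\PP(A^c)\le(4\eta)^{-4}h^{1/(4\eta)-2}\to0 .
\]
Let $q_A$ be the part of the mixture coming from $A$, and let $(\zeta',A')$ be an independent copy of $(\zeta,A)$. A Gaussian integral, and the bound $(1-t)^{-1/2}\le1+t/2+t^2$ for $|t|\le\frac14$, give
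\begin{align*}
d_H^2(q_A,q_0)\le\int\frac{(q_A-q_0)^2}{q_0}&=\E\big[(1-\zeta\zeta')^{-1/2}1_A1_{A'}\big]-2\PP(A)+1\\
&\le\PP(A^c)^2+\tfrac12(\E\zeta1_{A^c})^2+(\E\zeta^2)^2\le2\PP(A^c)+16\eta^4h^2 .
\end{align*}
Since $d_H^2(q_1,q_A)\le\PP(A^c)$, we get $nd_H^2(q_1,q_0)\le32n\eta^4h^2+o(1)=\frac18+o(1)$. The total variation distance between the two laws of the sample is thus eventually at most $\frac12$. For one of the two parameters, the error on $\sigma^2$ is then at least $\delta/2$ with probability at least $\frac14$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Proof of limit theorems}
\begin{proof}[Proof of Proposition \ref{P:LLN}]
The first assertion follows from A4. The second follows from $\E|\eps(X_{t_i})|\le\sup_{|x|\le L}|\eps(x)|+C/L$.

For the last one, the measure $\pi$ has all moments by Fatou's lemma. We may therefore cut off large $x$ and approximate $G$ uniformly by finite sums $\sum_k\chi_k(x)G(\theta,x_k)$, with Lipschitz $\chi_k$. It remains to show that $\pi_{j,n}f\to0$ when $f$ is Lipschitz, $|f|\le1$ and $\pi f=0$.

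Write $\pi_{j,n}=\sum_iw_i\delta_{X_{t_i}}$. By A$_{\rm Step}$, $\bar w_n:=\sup_t\sum_{t_i\in[t,t+1]}w_i\to0$ for both values of $j$. Let $D_L(x)\le2$ be the total variation norm of $\PP(X_L\in\cdot\mid X_0=x)-\pi$. It is nonincreasing in $L$, because $\pi$ is invariant. If $t_i\ge L$ and $t_k\ge t_i+L$, the Markov property gives
\[
|\E f(X_{t_i})f(X_{t_k})|\le\E D_L(X_{t_i})\le\pi D_L+2\E D_L(X_0).
\]
The pairs $(i,k)$ not covered by this bound or its symmetric have total weight at most $C(L+1)\bar w_n$. We let $n\to\infty$ and then $L\to\infty$, and obtain $\E(\pi_{j,n}f)^2\to0$.

For equidistant times, \eqref{eq:moments} shows that $\pi_{j,n}f-T_n^{-1}\int_0^{T_n}f(X_s)\,ds\to0$ in $L^1$. The ergodic theorem is then enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:kernel}]
Let $\chi_k(y)\in[0,1]$ be smooth, equal to $1$ on $\{1/k\le|y|\le k\}$ and supported in $\{1/(2k)\le|y|\le2k\}$. Put $\mu_s=\mu+s\delta$ and $Y_s=Y_{\mu,\mu_s}$. Then $Y_sK_\mu=K_{\mu_s}$ and
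\begin{equation}\label{eq:Y}
Y_1-1=\int_0^1\delta\cdot\ell(\mu_s)\,Y_s\,ds,\qquad\sqrt{Y_1}-1=\frac12\int_0^1\delta\cdot\ell(\mu_s)\sqrt{Y_s}\,ds .
\end{equation}

1. Let $G$ be one of $y\ell^\top$, $\ell\ell^\top$ and $(e^{\ii v\cdot y}-1)\ell$. The stated bounds follow from A3, \eqref{eq:moments} and the Cauchy--Schwarz inequality. So does the fact that $\int(1-\chi_k)|G|K_\mu(x,dy)\to0$ as $k\to\infty$, locally uniformly in $(\mu,x)$. Next, $\int\chi_kGK_\mu(x,dy)$ is the integral against $F_{\mu_0}(dz)$ of $\chi_kGY_{\mu_0,\mu}$ evaluated at $y=\gamma(\mu_0,x,z)$. For $|x|\le L$, this integrand is bounded and continuous in $(\mu,x)$. It vanishes outside $\{\kappa\ge1/(2k(1+L))\}$, which has finite measure. This proves continuity. The formula for $\partial_\mu\psi_1$ follows from the first identity in \eqref{eq:Y} and Fubini's theorem.

2. The first bound follows from \eqref{eq:Y} and Jensen's inequality. Likewise, the second integral is at most
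\[
\frac{|\delta|^2}4\int_0^1\!\!\int\big|\ell(\mu_s)\sqrt{Y_s}-\ell(\mu)\big|^2K_\mu(x,dy)\,ds .
\]
By A3, the contribution of $|y|\notin[1/k,k]$ to the double integral is small for large $k$. The remaining set has mass at most $k^2R(x)$. On it, the integrand tends to zero as $\delta\to0$, uniformly for bounded $x$.

3. Let $\tilde\ell_k$ be a polynomial within $k^{-2}$ of $\ell$ on $\Pi\times\{|x|\le Ck\}\times\operatorname{supp}\chi_k$, where $\varphi$ is supported in the ball of radius $C$. Put $\ell^{(k)}=\varphi(x/k)\chi_k(y)\tilde\ell_k$ and $\ell^{(0)}=0$. By A3 and \eqref{eq:moments}, $\int|\ell-\ell^{(k)}|^2K_\mu(x,dy)=\eps(x)$ as $k\to\infty$. We take $\ell_r=\ell^{(k)}$, where $k\le r$ is the largest index for which the $C^2$ norm of $\ell^{(k)}$ is at most $r$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:scores}]
1. By It\^o's formula, the difference is the sum of three terms. The first is a drift term, whose integrand is bounded by $\|f\|_{C^2}R(X_s)$. The other two are
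\[
\int_0^h(\nabla f(Z_s)-\nabla f(0))\cdot a\,dW_s,\qquad\int_0^h\!\!\int[f(Z_{s-}+y)-f(Z_{s-})-f(y)]\,\tilde N^X(ds,dy).
\]
The two differences in these integrands are bounded by $C\|f\|_{C^2}|Z_s|$ and $C\|f\|_{C^2}|Z_{s-}||y|$. The It\^o isometry and \eqref{eq:moments} give the claim.

2. The drift and $\int_0^h(a(\sigma,X_s)-a(\sigma,x))\,dW_s$ have second moments at most $h^2R(x)$. The compensated jumps with $\kappa\le h^{1/4}$ have second moment at most $h\omega(h)R(x)$. A jump with $\kappa>h^{1/4}$ occurs with probability at most $Ch^{1/2}$. The compensator of these jumps has second moment at most $h^{3/2}R(x)$, because $\int_{\{\kappa>h^{1/4}\}}\kappa\,dF_\mu\le Ch^{-1/4}$.

3. The covariance of $H_2$ is a Gaussian computation, and $\E H_1H_1^\top=\int_0^h\E I_1(\theta,X_s)\,ds$. By continuity, the Brownian integral in $H_1$ is within $\sqrt h\,\eps(x)$ of $(a^{-1}\beta)^\top(\theta,x)W_h$ in $L^2$. This odd function of $W_h$ is orthogonal to $G(W_h)$. So is the jump integral, since $G(W_h)$ is a constant plus a Brownian stochastic integral.

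4. For $|x|>r_n$ we have $g=0$ and only the bound by $R(x)$ is required, which follows from point 3. Let $|x|\le r_n$. As functions of $y/\sqrt h$, both $g_2$ and $h^{-1/2}(g_1-\ell_{r_n})$ are bounded and Lipschitz, with constants $Cr_n^C$. By point 2 and \eqref{eq:rn}, replacing $Z_h$ by $a(\sigma,x)W_h$ in these functions costs $\eps(x)$ in $L^2$. Removing the cut-off $\varphi$ afterwards costs $\eps(x)$, since $r_n\to\infty$. This proves the claim for $g_2$. It also shows that the first term of $g_1$ is within $\sqrt h\,\eps(x)$ of the Brownian integral in $H_1$.

By point 1, $\ell_{r_n}(\mu,x,Z_h)$ is within $hr_n^CR(x)=\sqrt h\,\eps(x)$ of $\int_0^h\!\int\ell_{r_n}(\mu,x,y)\,\tilde N^X(ds,dy)$. Finally, $|\ell_r(\mu,x',y)-\ell_r(\mu,x,y)|\le Cr^C|x'-x||y|$. The squared $L^2$ distance from the last integral to the jump integral in $H_1$ is therefore at most
\[
\int_0^h\E\big[\eps(X_s)+r_n^C|Z_s|^2R(X_s)\big]ds=h\,\eps(x).\qedhere
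\]
\end{proof}

\subsection{Derivative with respect to $\mu$}
\begin{lemma}\label{L:mu}
Let $\theta'=(\mu',\sigma)$ and $\delta=\mu'-\mu$. Then $d_H(P_h^{\theta'},P_h^\theta)\le\sqrt h\,|\delta|R(x)$. For bounded $f$, $\partial_\mu P_h^\theta f=\E[f(Z_h)H_1]$. If $|\xi|\le2$, then as $\delta\to0$, uniformly in $h$,
\[
d_H\big(P_h^{\theta'},(1+\xi/2)^2P_h^\theta\big)\le\tfrac12\|\xi(Z_h)-\delta\cdot H_1\|_2+\sqrt h\,|\delta|\eps(x).
\]
\end{lemma}

\begin{proof}
Let $Y=Y_{\mu,\mu'}$. By \eqref{eq:Y},
\[
\alpha(x):=a^{-1}\Big[b(\mu',x)-b(\mu,x)-\int y(Y-1)K_\mu(x,dy)\Big]=a^{-1}\int_0^1\beta(\mu_s,x)\delta\,ds .
\]
By Lemma \ref{L:kernel}, $\Upsilon(x):=\frac14|\alpha|^2+\int(\sqrt Y-1)^2K_\mu(x,dy)\le|\delta|^2R(x)$.

We use Girsanov's theorem in the following form \cite[Chapter III, Sections 2, 3 and 5]{JaS}. Consider two jump diffusions with the same starting point and the same $c$, whose drifts and jump kernels are related by $(\alpha,Y)$ as above. Suppose that their martingale problems are well posed, without explosion, and that $\Upsilon$ is locally bounded. Then the law of the second on $[0,h]$ has a density with respect to the law of the first, namely the stochastic exponential of $\int\alpha\cdot dW+\iint(Y-1)\tilde N^X$. Well-posedness holds here by the Lipschitz conditions in A1.

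By It\^o's formula, this exponential is $\rho^2$, where $\rho\ge0$, $\rho_0=1$ and
\[
d\rho_t=\rho_{t-}\big(dG_t-\tfrac12\Upsilon(X_t)\,dt\big),\qquad G:=\frac12\int\alpha\cdot dW+\iint(\sqrt Y-1)\tilde N^X,\qquad d\langle G\rangle_t=\Upsilon(X_t)\,dt .
\]
We have $\E[\rho_s^2R(X_s)]=\E^{\theta'}R(X_s)\le R(x)$. Hence $\|\rho_s-1\|_2\le\sqrt s\,|\delta|R(x)$, which proves the first claim.

By the Cauchy--Schwarz inequality and $(\rho_s-1)^2\le\rho_s^2+1$, we get $\E[(\rho_s-1)^2R(X_s)]\le|\delta|R(x)$. Therefore
\[
\E(\rho_h-1-G_h)^2\le2\int_0^h\E[(\rho_s-1)^2\Upsilon(X_s)]\,ds+h\int_0^h\E[\rho_s^2\Upsilon^2(X_s)]\,ds\le h|\delta|^3R(x).
\]
By Lemma \ref{L:kernel} and the It\^o isometry, $\E(G_h-\frac12\delta\cdot H_1)^2=h|\delta|^2\eps(x)$. Thus
\[
\|\rho_h-1-\tfrac12\delta\cdot H_1\|_2=\sqrt h\,|\delta|\eps(x).
\]
The formula for the derivative follows from $\rho_h^2-1=2(\rho_h-1)+(\rho_h-1)^2$. The last claim holds because the distance in question is at most its analogue on path space, which is $\|\rho_h-1-\xi(Z_h)/2\|_2$.
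\end{proof}

\subsection{Derivative with respect to $\sigma$}
Fix $\mu$. Large jumps may make the stochastic flow degenerate, so we separate them. Let $E_1=\{\kappa>1/2\}$ and $\lambda=F_\mu(E_1)\le C$. Let $\bar X$ solve \eqref{eq:model} with $N$ restricted to $E\setminus E_1$ and with drift $\bar b=b-\int_{E_1}\gamma\,dF_\mu$. This drift has the same smoothness and bounds in $x$ as $b$. The bounds \eqref{eq:moments} and point 2 of Lemma \ref{L:scores} hold for $\bar X$, with the same proofs. Let $Q_h^\sigma$ be the law of $\bar Z_h=\bar X_h-x$. Then
\begin{equation}\label{eq:split}
P_h^{(\mu,\sigma)}=e^{-\lambda h}Q_h^\sigma+\tilde Q_h^\sigma,
\end{equation}
where $\tilde Q_h^\sigma$ has mass at most $\lambda h$ and accounts for the paths with at least one jump in $E_1$.

\begin{lemma}\label{L:IBP}
For every $\delta\in\R^q$ there is a random variable $\Lambda$ such that
\[
\delta\cdot\partial_\sigma Q_h^\sigma f=\E[f(\bar Z_h)\Lambda]\quad\text{for all }f\in C_b^2,\qquad\|\Lambda-\delta\cdot H_2\|_2\le h^{1/4}|\delta|R(x).
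\]
\end{lemma}

\begin{proof}
We may take $|\delta|=1$. A dot denotes $\delta\cdot\partial_\sigma$, and $a_k$ is the $k$-th column of $a$. Coefficients are evaluated along $\bar X$, and jump integrals are over $E\setminus E_1$.

We use the standard theorem on differentiation of solutions with respect to a parameter \cite[Section 5]{BGJ}. It applies to triangular systems in which the first block has Lipschitz coefficients, and each further block is affine in its own unknown with bounded linear part. The coefficients are assumed $C^2$, with derivatives of polynomial growth, the bounds on jump coefficients carrying a factor $\kappa$. The solutions then have moments of all orders and are differentiable in every $L^k$, and the derivatives solve the formally differentiated equations.

\emph{Step 1: the flow.} Put $A=\int\nabla\bar b\,ds+\sum_k\int\nabla a_k\,dW^k+\iint\nabla\gamma\,\tilde N$. The Jacobian $J=\nabla\bar X$ and the derivative $\dot X$ of $\bar X$ satisfy
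\[
dJ=dA\,J_-,\quad J_0=\Id,\qquad d\dot X=dA\,\dot X_-+\dot a\,dW,\quad\dot X_0=0 .
\]
Since $|\nabla\gamma|\le\frac12$, the matrix $J$ is invertible. By It\^o's formula, $d(J^{-1})=J_-^{-1}dB$, where
\[
B=\int\Big[-\nabla\bar b+\sum_k(\nabla a_k)^2+\int(\Id+\nabla\gamma)^{-1}(\nabla\gamma)^2dF_\mu\Big]ds-\sum_k\int\nabla a_k\,dW^k+\iint\big[(\Id+\nabla\gamma)^{-1}-\Id\big]\tilde N .
\]
Also by It\^o's formula,
\[
V_t:=J_t^{-1}\dot X_t=\int_0^tJ_s^{-1}\Big(\dot a\,dW_s-\sum_k\nabla a_k\,\dot a_k\,ds\Big).
\]
By A1, $(\bar X,J^{-1},V)$ is a triangular system of the above kind. Kunita's inequality bounds the $k$-th moments of $\bar X_s-x$, $J_s-\Id$ and $J_s^{-1}-\Id$ by $sR(x)$, for every $k\ge2$. Hence, for any $C^1$ function $G$ whose gradient has polynomial growth,
\begin{equation}\label{eq:freeze}
\|G(\bar X_s,J_s,J_s^{-1})-G(x,\Id,\Id)\|_4\le s^{1/4}R(x).
\end{equation}

\emph{Step 2: integration by parts.} Let $u$ be a bounded adapted process. In the system for $(\bar X,J^{-1},V)$, replace $W$ by $W+t\int u\,ds$, and let $D_u$ denote the derivative at $t=0$. Weighting by the stochastic exponential of $-t\int u\cdot dW$ turns the shifted process into a Brownian motion and leaves the law of $N$ unchanged. It therefore restores the law of the solution. Differentiating at $t=0$ gives
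\begin{equation}\label{eq:IBP}
\E\big[D_u\big(f(\bar Z_h)V_h^j\big)\big]=\E\Big[f(\bar Z_h)V_h^j\int_0^hu\cdot dW\Big].
\end{equation}
The differentiated equations are linear, and $u$ enters them only through $ds$-integrals. By truncation, \eqref{eq:IBP} thus extends to adapted $u$ such that $\sup_{s\le h}|u_s|$ has all moments.

We choose $u=u_j:=a^{-1}Je_j$, where $(e_j)$ is the canonical basis, and write $D_j=D_{u_j}$. Then $d(D_j\bar X)=dA\,D_j\bar X_-+Je_j\,ds$, whose solution is $D_j\bar X_s=sJ_se_j$. Since $\sum_jJ_he_jV_h^j=\dot X_h$, summing \eqref{eq:IBP} over $j$ gives
\[
\E[\nabla f(\bar Z_h)\cdot\dot X_h]=\E[f(\bar Z_h)\Lambda],\qquad\Lambda:=\frac1h\sum_j\Big(V_h^j\int_0^hu_j\cdot dW-D_jV_h^j\Big).
\]

\emph{Step 3: the leading term.} Write $O(h^s)$ for a variable whose $L^k$ norm is at most $h^sR(x)$ for every $k$. Uniformly on $[0,h]$, $D_j\bar X=O(h)$. The process $D_jJ^{-1}$ solves
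\[
d(D_jJ^{-1})=(D_jJ^{-1})_-\,dB+J_-^{-1}\,d(D_jB).
\]
Every term of $D_jB$ contains the factor $D_j\bar X$, except $-\sum_k\int\nabla a_k\,u_j^k\,ds$. The source term is therefore $O(h)$, and Gronwall's lemma gives $D_jJ^{-1}=O(h)$. Consequently
\[
D_jV_h=\int_0^hJ^{-1}\dot a\,u_j\,ds+\int_0^hD_j(J^{-1}\dot a)\,dW-\int_0^hD_j\Big(J^{-1}\sum_k\nabla a_k\,\dot a_k\Big)ds=\int_0^hJ^{-1}\dot aa^{-1}Je_j\,ds+O(h^{3/2}).
\]
From now on $a$ and $\dot a$ are evaluated at $x$. By \eqref{eq:freeze} and the Burkholder inequality,
\[
\|V_h-\dot aW_h\|_4+\Big\|\int_0^hu_j\cdot dW-a^{-1}e_j\cdot W_h\Big\|_4\le h^{3/4}R(x),\qquad\|D_jV_h^j-h(\dot aa^{-1})_{jj}\|_2\le h^{5/4}R(x).
\]
So $\Lambda$ is within $h^{1/4}R(x)$ of $h^{-1}W_h^\top a^{-1}\dot aW_h-\tr(a^{-1}\dot a)$ in $L^2$. This last variable is $\delta\cdot H_2$, because $\dot c=\dot aa^\top+a\dot a^\top$.
\end{proof}

The next lemma turns this formula into a Hellinger bound with the sharp constant.

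\begin{lemma}\label{L:HJ}
Let $(Q_t)_{t\in[0,1]}$ be probabilities on $\R^d$. Suppose that for every $f\in C_b^2$ the map $t\mapsto Q_tf$ is differentiable, with $|\frac d{dt}Q_tf|\le L\|f\|_{L^2(Q_t)}$. Then $d_H(Q_0,Q_1)\le L/2$.
\end{lemma}

\begin{proof}
Let $G\in C_b^2$ with $\inf G>0$, and set $f_t=(G-1)/(1+t(G-1))$. Then $\partial_tf_t=-f_t^2$, so
\[
\frac d{dt}(Q_tf_t)\le L\|f_t\|_{L^2(Q_t)}-\|f_t\|^2_{L^2(Q_t)}\le\frac{L^2}4 .
\]
Hence $Q_1(1-1/G)+Q_0(1-G)\le L^2/4$. By approximation in $L^1(Q_0+Q_1)$, this remains true for measurable $G$ with values in $[1/k,k]$. Let $q_0,q_1$ be the densities with respect to $Q_0+Q_1$, and take for $G$ the truncation of $\sqrt{q_1/q_0}$ to $[1/k,k]$. As $k\to\infty$, the left side tends to $d_H^2(Q_0,Q_1)$.
\end{proof}

\begin{lemma}\label{L:rare}
With $\delta=\sigma'-\sigma$, we have $d_H(Q_h^{\sigma'},Q_h^\sigma)\le|\delta|R(x)$ and $d_H(\tilde Q_h^{\sigma'},\tilde Q_h^\sigma)\le\sqrt h\,|\delta|R(x)$.
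\end{lemma}

\begin{proof}
The first bound follows from Lemmas \ref{L:IBP} and \ref{L:HJ}, applied along the segment from $\sigma$ to $\sigma'$. It is uniform in $h\le1$. We write it as $d_H^2\le C(1+|x|)^m|\delta|^2$, with $m\ge2$.

Condition on $k\ge1$ jumps in $E_1$, on their times, and on their marks $z_1,\dots,z_k$. The law of $X_h$ is then a composition of $k+1$ transition kernels of $\bar X$, separated by the maps $x'\mapsto x'+\gamma(\mu,x',z_l)$. Each kernel multiplies the expectation of $(1+|\cdot|)^m$ by at most $C$, and the $l$-th map multiplies it by at most $(1+\kappa(z_l))^m$.

Replace $\sigma$ by $\sigma'$ in one kernel at a time. By convexity and contraction, each replacement costs at most $C^{k+1}(1+|x|)^m|\delta|^2\prod_l(1+\kappa(z_l))^m$ in $d_H^2$. The total cost is at most $(k+1)^2$ times this. We integrate over the jumps, using subadditivity and $\int_{E_1}(1+\kappa)^mdF_\mu\le C$, and obtain
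\[
d_H^2(\tilde Q_h^{\sigma'},\tilde Q_h^\sigma)\le|\delta|^2R(x)\sum_{k\ge1}\frac{(k+1)^2(Ch)^k}{k!}\le h|\delta|^2R(x).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P:DQM}}
Point 1 follows from Lemmas \ref{L:mu} and \ref{L:rare} and from \eqref{eq:split}. In point 2, $|\xi|\le Cr_n^CT_n^{-1/2}\to0$. Since $H_1$ and $H_2$ are centred, point 4 of Lemma \ref{L:scores} shows that
\begin{equation}\label{eq:mean}
P_h^\theta g_1=\sqrt h\,\eps(x),\qquad P_h^\theta g_2=\eps(x).
\end{equation}
That point therefore holds for $\bar g$ too. With point 3 of the same lemma, this gives \eqref{eq:cov}.

To prove \eqref{eq:DQM}, put $\delta=\sigma'-\sigma$, $\xi_1=(\mu'-\mu)\cdot g_1$ and $\xi_2=\delta\cdot g_2$, where $g$ is taken at $(\theta,h,x)$. Let $\theta''=(\mu',\sigma)$. We move from $\theta$ to $\theta''$ and then to $\theta'$.

\emph{Step 1: from $\theta$ to $\theta''$.} Lemma \ref{L:mu} and point 4 of Lemma \ref{L:scores} give
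\begin{equation}\label{eq:step1}
d_H\big(P_h^{\theta''},(1+\xi_1/2)^2P_h^\theta\big)=\sqrt{h/T_n}\,\eps(x).
\end{equation}

\emph{Step 2: from $\theta''$ to $\theta'$.} We use \eqref{eq:split} at $\mu'$, noting that $g_2$ does not depend on $\mu$. Let $\sigma_t=\sigma+t\delta$ and $Q_t=Q_h^{\sigma_t}$. Let $\bar Z^t_h$ and $\Lambda_t$ be the increment and the weight of Lemma \ref{L:IBP} at $\sigma_t$.

Both $a(\sigma_t,x)-a(\sigma,x)$ and $\|H_2(\sigma_t)-H_2(\sigma)\|_2$ are bounded by $|\delta|R(x)$, and $r_n^C|\delta|\to0$. By Lemma \ref{L:IBP} and the Lipschitz argument in point 4 of Lemma \ref{L:scores}, uniformly in $t$,
\[
\|\Lambda_t-\delta\cdot H_2(\sigma)\|_2+\|\xi_2(\bar Z_h^t)-\delta\cdot H_2(\sigma)\|_2=|\delta|\eps(x).
\]
Put $\nu=\delta^\top I_2(\theta,x)\delta$. Using Lemma \ref{L:HJ} for the first relation, we deduce
\begin{gather*}
d_H^2(Q_1,Q_0)\le\frac\nu4+|\delta|^2\eps(x),\qquad Q_0\xi_2^2=\nu+|\delta|^2\eps(x),\\
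(Q_1-Q_0)\xi_2=\int_0^1\E[\xi_2(\bar Z_h^t)\Lambda_t]\,dt=\nu+|\delta|^2\eps(x).
\end{gather*}
Expanding the square gives the identity
\[
d_H^2\big(Q_1,(1+\xi_2/2)^2Q_0\big)=d_H^2(Q_1,Q_0)-\frac12(Q_1-Q_0)\xi_2+\frac14Q_0\xi_2^2+\frac12\int\xi_2\big(\sqrt{dQ_1}-\sqrt{dQ_0}\big)^2 .
\]
The terms in $\nu$ cancel, since $\frac14-\frac12+\frac14=0$, and $\sup|\xi_2|\to0$. The left side is therefore $|\delta|^2\eps(x)$. For the remaining part of \eqref{eq:split}, Lemma \ref{L:rare} gives
\[
d_H\big(\tilde Q_h^{\sigma'},(1+\xi_2/2)^2\tilde Q_h^\sigma\big)\le\sqrt h\,|\delta|R(x)+\sqrt{\lambda h}\,\sup|\xi_2|=|\delta|\eps(x).
\]
By subadditivity,
\begin{equation}\label{eq:step2}
d_H\big(P_h^{\theta'},(1+\xi_2/2)^2P_h^{\theta''}\big)=n^{-1/2}\eps(x).
\end{equation}

\emph{Step 3: conclusion.} Let $f_\theta$, $f_{\theta''}$ and $f_{\theta'}$ be the square roots of the densities of the three laws with respect to their sum. Then
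\[
f_{\theta'}-\Big(1+\frac{\xi_1+\xi_2}2\Big)f_\theta=\Big[f_{\theta'}-\Big(1+\frac{\xi_2}2\Big)f_{\theta''}\Big]+\Big[f_{\theta''}-\Big(1+\frac{\xi_1}2\Big)f_\theta\Big]+\frac{\xi_2}2(f_{\theta''}-f_\theta).
\]
The $L^2$ norms of the brackets are given by \eqref{eq:step2} and \eqref{eq:step1}. By point 1, the last term has norm at most $n^{-1/2}r_n^CT_n^{-1/2}R(x)=n^{-1/2}\eps(x)$. By \eqref{eq:mean}, $\xi$ differs from $\xi_1+\xi_2$ by a constant of size $(\sqrt{h/T_n}+n^{-1/2})\eps(x)$. This proves \eqref{eq:DQM}. \qed

\subsection{Proof of Proposition \ref{P:m}}
It suffices to vary one parameter at a time. The polynomial factors in $|v|$ that appear below are integrable for the Gaussian measure.

\emph{The function $m_1$.} By Lemma \ref{L:mu}, point 1 of Lemma \ref{L:scores} and the It\^o isometry,
\[
\partial_\mu m_1=\E[f_1(h,Z_h)H_1]=\int_0^h\E\,\partial_\mu\psi_1(\mu,X_s)\,ds+e,\qquad|e|\le h^{3/2}(1+|v|^2)R(x).
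\]
As an $\mathcal H^p$-valued function of $(\mu,x)$, $\partial_\mu\psi_1$ is continuous and bounded by $R(x)$. Hence $\|\partial_\mu m_1-h\,\partial_\mu\psi_1(\mu,x)\|=h\,\eps(x)$, and we integrate along the segment from $\mu$ to $\mu'$. For $\sigma$, we use \eqref{eq:CS}, point 1 of Proposition \ref{P:DQM}, and $\|f_1(h,Z_h)\|_2\le|v|\sqrt h\,R(x)$.

\emph{The function $m_2$.} By point 2 of Lemma \ref{L:scores},
\begin{equation}\label{eq:cos}
\|f_2(h,Z_h)-f_2(h,a(\sigma,x)W_h)\|_2\le(1+|v|)\,\omega(h)^{1/2}R(x),
\end{equation}
and the same holds for $\bar Z_h$. Since $f_2$ is even, point 3 of that lemma shows that $\partial_\mu m_2=\E[f_2(h,Z_h)H_1]$ has norm $\sqrt h\,\eps(x)$.

For $\sigma$, put $\delta=\sigma'-\sigma$. By \eqref{eq:split}, \eqref{eq:CS} and Lemma \ref{L:rare}, the increment of $m_2$ differs from $(Q_h^{\sigma'}-Q_h^\sigma)f_2$ by at most $h|\delta|R(x)$. By Lemma \ref{L:IBP} and \eqref{eq:cos}, up to an error of norm $|\delta|\eps(x)$,
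\[
(Q_h^{\sigma'}-Q_h^\sigma)f_2=\int_0^1\E\big[f_2(h,a(\sigma_t,x)W_h)\,\delta\cdot H_2(\sigma_t)\big]dt .
\]
Since $H_2$ is the score of the Gaussian family, the integrand equals $\frac d{dt}\psi_2(\sigma_t,x)$. This completes the proof. \qed

\end{document}
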